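\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\GL}{\mathsf{GL}}

\begin{document}
\title{A short proof of the vanishing theorem for cohomological invariants
of finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that, in characteristic zero, a cohomological invariant
of a finite Coxeter group is zero as soon as it is zero on the abelian
subgroups generated by reflections. A given torsor is joined to the trivial one
by a straight line in the quotient of the reflection representation. Versal
torsors, the specialization and detection theorems for invariants, and the
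computation of inertia groups are then no longer needed.
\end{abstract}

\section*{Introduction}

Let $k_0$ be a field of characteristic zero. For a field $k\supset k_0$, write
$\overline k$ for an algebraic closure and $\Gamma_k$ for the Galois group of
$\overline k/k$. Let $C$ be a finite $\Gamma_{k_0}$-module and $G$ a finite
group. The set $H^1(k,G)$ consists of the continuous homomorphisms
$\Gamma_k\to G$ up to conjugation. A \emph{cohomological invariant} of $G$ is a
family of maps
\[ a:H^1(k,G)\longrightarrow H^*(k,C), \]
one for each extension $k/k_0$, which commute with $k_0$-embeddings of fields.
These invariants form a group $\Inv_{k_0}(G,C)$. We say that $a$ \emph{vanishes
on} a subgroup $G'$ if its restriction to $G'$ is zero, that is, if $a$ kills
the image of $H^1(k,G')\to H^1(k,G)$ for every $k$.

Serre's splitting principle says that an invariant of the symmetric group is
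zero if it vanishes on the subgroups generated by disjoint transpositions
\cite[24.9]{GMS}. Serre announced the analogue for Weyl groups in
\cite[25.15]{GMS}. Our subject is the following general form, which is the main
theorem of Ducoat's paper \cite[Theorem 2]{Duc}.

\begin{thm}\label{main}
Let $W$ be a finite Coxeter group. Suppose that the real reflection
representation of $W$ can be realized over a subfield of the field $k_0$ of
characteristic zero, and let $C$ be a finite $\Gamma_{k_0}$-module. If
$a\in\Inv_{k_0}(W,C)$ vanishes on every abelian subgroup of $W$ generated by
reflections, then $a=0$.
\end{thm}

The proof in \cite{Duc} follows Serre's strategy. By Chevalley's theorem, the
quotient $V/W$ of the reflection representation is an affine space. One
evaluates $a$ on the generic fibre of $V\to V/W$ and uses four ingredients:
\begin{enumerate}
\item this torsor is versal, and an invariant is detected by its value on a
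versal torsor \cite[12.3]{GMS}; this rests on Rost's compatibility theorem
\cite[11.1]{GMS} and on specialization over regular local rings
\cite[12.2]{GMS};
\item an invariant has no residue where the torsor is unramified
\cite[11.7]{GMS};
\item along each divisor, the inertia group is trivial or generated by a
reflection \cite[\S2.3]{Duc};
\item a class without residues on an affine space is constant
\cite[10.1]{GMS}.
\end{enumerate}
Gille and Hirsch \cite{GH} prove the principle for orthogonal reflection groups
and cycle modules, in any characteristic prime to $|W|$. They also work with
the versal torsor, after establishing specialization and detection theorems in
their setting \cite[\S3]{GH}. Serre's report \cite{Se18} on Weyl groups refers
back to the arguments of \cite{GMS}, and adds a reduction to the classical
types for bad characteristics.

In this paper we treat one torsor at a time. By Hilbert's Theorem 90, it is the
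fibre over a point of $V/W$. We draw a line from this point to a point whose
fibre is trivial, and check that $a$ is constant along the line. Ingredients 1
to 3 are replaced by three elementary lemmas, of a few lines each, and
ingredient 4 is needed only in dimension one. Besides basic commutative algebra
and Theorem 90, we quote two classical theorems on reflection groups and the
residue sequences for $k((u))$ and $k(t)$. All of these underlie the earlier
proofs as well.

The use of Chevalley's theorem and of residues, and the induction through the
centralizer of a reflection, are taken from Serre's strategy as carried out in
\cite{Duc}. The idea of showing that an invariant is constant along a pencil,
and evaluating it at a split member, is familiar from Mestre's work on trace
forms \cite{Me}. Our contribution is the observation that one line suffices for
Theorem \ref{main}, together with the direct local argument of Lemma
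\ref{local}. We do not consider positive characteristic. Nor do we return to
the explicit computation of the invariants modulo $2$, for which we refer to
\cite{Hi} and \cite{Se18}.

\section{Finite Coxeter groups}\label{coxeter}

We regard a finite Coxeter group $W$ as a group of isometries of $\mathbb R^n$
generated by reflections; non-zero fixed vectors are allowed. As in
\cite{Se20}, a \emph{cube} is an abelian subgroup generated by reflections. The
trivial subgroup is a cube.

The hypothesis of Theorem \ref{main} gives an embedding $W\subset\GL_n(k_0)$
which is conjugate to the real one over a field containing both $k_0$ and
$\mathbb R$. This is the form in which we use it. It is preserved when $k_0$ is
enlarged and when $W$ is replaced by a subgroup generated by reflections.

The \emph{mirror} of a reflection $r\in W$ is the hyperplane $H_r=\Ker(r-1)$.
It is defined over $k_0$, and we consider its points in arbitrary extensions of
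$k_0$. We have $wH_r=H_{wrw^{-1}}$ for $w\in W$. The two results that we quote
on reflection groups are the following.

\begin{thm}[{\cite[Theorem 1.12]{Hu}}]\label{isotropy}
The subgroup of $W$ which fixes pointwise a given subset of $\mathbb R^n$ is
generated by reflections.
\end{thm}

\begin{thm}[{Chevalley, see \cite[V, \S5]{Lie}}]\label{chevalley}
The $k_0$-algebra $k_0[X_1,\dots,X_n]^W$ is generated by $n$ algebraically
independent polynomials $f_1,\dots,f_n$.
\end{thm}

The first has some well-known consequences; compare \cite[1.8, 1.9]{Se20}.

\begin{prop}\label{mirrors}
\begin{itemize}
\item[(a)] A vector which lies on no mirror has trivial stabilizer in $W$.
\item[(b)] For a reflection $r$, the group $\{w\in W\mid wH_r=H_r\}$ is a
direct product $\langle r\rangle\times W_r$, where $W_r$ is generated by
reflections.
\end{itemize}
\end{prop}

\begin{proof}
For (a), it is enough to see that $\Ker(w-1)$ is contained in a mirror when
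$w\neq1$. This assertion and (b) are unaffected by conjugation and by extension
of scalars, so we may work in $\mathbb R^n$. The pointwise stabilizer of
$\Ker(w-1)$ contains $w\neq 1$. By Theorem \ref{isotropy} it contains a
reflection, which gives (a).

For (b), let $e\neq0$ be orthogonal to $H_r$ and let $W_r$ be the stabilizer of
$e$. It is generated by reflections, commutes with $r$ and does not contain
$r$. Now $wH_r=H_r$ means that $we=\pm e$, that is, $w\in W_r\cup rW_r$.
\end{proof}

With the notation of Theorem \ref{chevalley}, put
\[ \pi=(f_1,\dots,f_n):\mathbb A^n\longrightarrow\mathbb A^n. \]
This is the quotient map for the action of $W$. Like every quotient of an
affine variety by a finite group \cite[V, \S1.9, \S2.1, \S2.2]{AC}, it has the
following properties, for any algebraically closed field $\Omega\supset k_0$:
\begin{itemize}
\item for $c\in\Omega^n$, the fibre $\pi^{-1}(c)\subset\Omega^n$ is non-empty
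and is a single $W$-orbit;
\item the coordinates of $v\in\Omega^n$ are integral over the $k_0$-algebra
generated by those of $\pi(v)$.
\end{itemize}

\section{The vanishing theorem}

We now prove Theorem \ref{main}: an invariant of $W$ which vanishes on the
cubes is zero. We first recall that a locally constant cohomology class on the
affine line is constant. We then attach torsors to points of the target of
$\pi$, and see how they behave when the point moves in one parameter. Finally,
we choose the line.

\subsection{Cohomology classes on the affine line}

For an extension $k/k_0$ and $i\geq0$, there are classical exact sequences
\begin{gather}
0\to H^i(k,C)\to H^i\big(k((u)),C\big)\xrightarrow{\ \partial\ }
H^{i-1}(k,C(-1)),\label{witt}\\
0\to H^i(k,C)\to H^i\big(k(t),C\big)\xrightarrow{(\partial_P)}
\bigoplus_P H^{i-1}\big(k[t]/(P),C(-1)\big).\label{faddeev}
\end{gather}
Here $P$ runs over the monic irreducible polynomials, and $\partial_P$ is
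restriction to the completion at $P$ followed by the residue map $\partial$;
see \cite[II, Appendix]{CG} or \cite[\S7, \S9]{GMS}. We use them only through
the next statement.

\begin{prop}\label{constant}
Let $k/k_0$ be a field extension.
\begin{itemize}
\item[(A)] The map $H^*(k,C)\to H^*(k((u)),C)$ is injective.
\item[(B)] Let $\xi\in H^*(k(t),C)$. Suppose that, for each
$\lambda\in\overline k$, the embedding
\[ k(t)\longrightarrow k(\lambda)((u)),\qquad t\longmapsto\lambda+u, \]
sends $\xi$ to the image of a class $\xi_\lambda\in H^*(k(\lambda),C)$. Then
$\xi_0=\xi_1$.
\end{itemize}
\end{prop}

\begin{proof}
Assertion (A) is part of (\ref{witt}). In (B), the field $k(\lambda)((u))$ is
the completion of $k(t)$ at the minimal polynomial of $\lambda$, because the
characteristic is zero. By (\ref{witt}), all the $\partial_P(\xi)$ are zero. By
(\ref{faddeev}), $\xi$ comes from a class $\eta\in H^*(k,C)$. Then
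$\xi_0=\eta=\xi_1$ by (A).
\end{proof}

\subsection{The torsor attached to a point of the quotient}

\begin{defn}
Let $k/k_0$ be a field extension. A point $c\in k^n$ is \emph{regular} if the
orbit $\pi^{-1}(c)\subset\overline k^{\,n}$ meets no mirror.
\end{defn}

Since $W$ permutes the mirrors, this can be tested on any one vector of the
orbit.

Let $c$ be regular and let $\pi(v)=c$. For $\gamma\in\Gamma_k$, the vector
$\gamma(v)$ also lies over $c$. By Proposition \ref{mirrors}(a), there is a
unique $\varphi_v(\gamma)\in W$ such that
\begin{equation}\label{cocycle}
\gamma(v)=\varphi_v(\gamma)^{-1}v.
\end{equation}
The actions of $\Gamma_k$ and $W$ commute, so $\varphi_v:\Gamma_k\to W$ is a
continuous homomorphism and $\varphi_{wv}=w\varphi_vw^{-1}$. Its class
therefore depends only on $c$, and we denote it by
\[ T_k(c)\in H^1(k,W). \]
The same vector $v$ can be used over any extension $k'/k$. Hence regularity
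does not depend on the field, and $T_{k'}(c)$ is the image of $T_k(c)$.

The first lemma is the usual application of Hilbert's Theorem 90, as in
\cite[\S5]{GMS}.

\begin{lem}\label{h90}
Every class in $H^1(k,W)$ equals $T_k(c)$ for some regular $c\in k^n$.
\end{lem}

\begin{proof}
Represent the class by $\varphi:\Gamma_k\to W\subset\GL_n(k)$. Since
$H^1(k,\GL_n)$ is trivial, there is $g\in\GL_n(\overline k)$ with
$\gamma(g)=\varphi(\gamma)^{-1}g$ for all $\gamma$. Since $k$ is infinite, we
can choose $y\in k^n$ so that $v=gy$ lies on no mirror. Then
$\gamma(v)=\varphi(\gamma)^{-1}v$. Hence $c=\pi(v)$ belongs to $k^n$, and
$\varphi_v=\varphi$.
\end{proof}

The whole local study consists in reducing equation (\ref{cocycle}) modulo the
maximal ideal.

\begin{lem}\label{local}
Let $\kappa/k_0$ be a field extension and $F=\kappa((u))$. Let
$c\in\kappa[[u]]^n$, and let $z\in\overline\kappa^{\,n}$ satisfy $\pi(z)=c(0)$.
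\begin{itemize}
\item[(i)] If $z$ lies on no mirror, then $c\in F^n$ is regular and $T_F(c)$ is
the image of $T_\kappa(c(0))$.
\item[(ii)] If $c$ is regular and $z$ lies on exactly one mirror $H_r$, then
$T_F(c)$ comes from $H^1(F,\langle r\rangle\times W_r)$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\overline\kappa\subset\overline F$. The integral closure $\mathcal O$ of
$\kappa[[u]]$ in $\overline F$ is a valuation ring with residue field
$\overline\kappa$, and the reduction map $\mathcal O\to\overline\kappa$ is
$\kappa$-linear and $\Gamma_F$-equivariant. Choose $v\in\overline F^{\,n}$ with
$\pi(v)=c$. By integrality, $v\in\mathcal O^n$. Its reduction lies over $c(0)$,
so after replacing $v$ by some $wv$ we may assume that $v$ reduces to $z$.

Any mirror containing $v$ contains $z$. Thus $c$ is regular in case (i) as well
as in case (ii). Reducing (\ref{cocycle}) gives
\begin{equation}\label{reduced}
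\gamma(z)=\varphi_v(\gamma)^{-1}z\qquad(\gamma\in\Gamma_F).
\end{equation}
In case (i), this says that $\varphi_v$ is the composite of
$\Gamma_F\to\Gamma_\kappa$ and $\varphi_z$. In case (ii), we have
$\gamma(z)\in H_r$, because $H_r$ is defined over $k_0$. By (\ref{reduced}),
$z$ lies on the mirror $\varphi_v(\gamma)H_r$, which must therefore be $H_r$.
By Proposition \ref{mirrors}(b), $\varphi_v$ takes its values in
$\langle r\rangle\times W_r$.
\end{proof}

\subsection{A line leading to the trivial torsor}\label{theline}

Let $c\in k^n$ be regular. Let $x=(x_1,\dots,x_n)$ be a vector of independent
indeterminates over $k$, and put
\[ K=k(x_1,\dots,x_n),\qquad \ell(t)=(1-t)\,c+t\,\pi(x)\ \in K[t]^n. \]
We have $\ell(0)=c$ and $\ell(1)=\pi(x)$. The vector $x$ lies on no mirror and
is fixed by $\Gamma_K$. Hence $\ell(1)$ is regular and $T_K(\ell(1))$ is the
trivial class.

\begin{lem}\label{line}
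If $\lambda\in\overline K$ and $z\in\overline K^{\,n}$ satisfy
$\pi(z)=\ell(\lambda)$, then $z$ lies on at most one mirror.
\end{lem}

\begin{proof}
Suppose that $z$ lies on two distinct mirrors. Its coordinates then satisfy two
independent linear equations over $k$, so $k(\lambda,z)$ has transcendence
degree at most $n-1$ over $k$. Since $c$ is regular, $\lambda\neq0$. Hence
$k(\lambda,z)$ contains the coordinates of
\[ \pi(x)=\lambda^{-1}\big(\pi(z)-(1-\lambda)c\big). \]
This is impossible: $K$ is algebraic over $k(\pi(x))$, so the latter has
transcendence degree $n$.
\end{proof}

\begin{ex}
Let $W=\mathfrak S_n$ permute the coordinates. A regular point is a separable
monic polynomial $Q\in k[X]$ of degree $n$, and its torsor corresponds to the
\'etale algebra $k[X]/(Q)$. The line is the pencil $(1-t)Q+t\prod_i(X-x_i)$.
Lemma \ref{line} says that each member of the pencil has at least $n-1$
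distinct roots.
\end{ex}

\subsection{Proof of Theorem \ref{main}}

We argue by induction on $|W|$, for all base fields and all $C$ at once. The
case $W=1$ is the hypothesis itself. Let $a\in\Inv_{k_0}(W,C)$ vanish on the
cubes.

\medskip
\noindent\emph{Step 1: $a$ vanishes on $\langle r\rangle\times W_r$ for every
reflection $r$.} This step is the same as in \cite[\S2.4]{Duc}. Fix an
extension $F/k_0$ and a class $\epsilon\in H^1(F,\langle r\rangle)$. For $F'/F$
and $\beta\in H^1(F',W_r)$, the pair $(\epsilon_{F'},\beta)$ is a class in
$H^1(F',\langle r\rangle\times W_r)$. Let $b(\beta)$ be the value of $a$ on its
image in $H^1(F',W)$. This defines $b\in\Inv_F(W_r,C)$. If $A$ is a cube of
$W_r$, then $\langle r\rangle\times A$ is a cube of $W$, so $b$ vanishes on
$A$. As $|W_r|<|W|$, we get $b=0$. Every class in
$H^1(F,\langle r\rangle\times W_r)$ is such a pair $(\epsilon,\beta)$, which
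proves the claim.

\medskip
\noindent\emph{Step 2: $a(\alpha)=0$ for every $k/k_0$ and every
$\alpha\in H^1(k,W)$.} Write $\alpha=T_k(c)$ by Lemma \ref{h90}, and take $K$
and $\ell$ as in Section \ref{theline}. Since $\ell(0)$ is regular, so is the
point $\ell(t)\in K(t)^n\subset K((t))^n$, by Lemma \ref{local}(i). Put
\[ \xi=a\big(T_{K(t)}(\ell(t))\big)\in H^*(K(t),C). \]
Let $\lambda\in\overline K$, $\kappa=K(\lambda)$ and $F=\kappa((u))$. The
embedding $t\mapsto\lambda+u$ sends $\xi$ to
$a\big(T_F(\ell(\lambda+u))\big)$. Choose $z$ over $\ell(\lambda)$. Lemma
\ref{line} leaves two cases.
\begin{itemize}
\item The vector $z$ lies on no mirror. By Lemma \ref{local}(i), the image of
$\xi$ comes from
$\xi_\lambda=a\big(T_\kappa(\ell(\lambda))\big)\in H^*(\kappa,C)$.
\item The vector $z$ lies on exactly one mirror. By Lemma \ref{local}(ii) and
Step 1, the image of $\xi$ is zero, and we take $\xi_\lambda=0$.
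\end{itemize}
Proposition \ref{constant}(B) therefore applies over $K$. Both $\lambda=0$ and
$\lambda=1$ fall under the first case, so
\[ a(\alpha)_K=\xi_0=\xi_1=a\big(T_K(\ell(1))\big)=0. \]
The last equality holds because the trivial class comes from a cube. Finally,
$H^*(k,C)\to H^*(K,C)$ is injective, by Proposition \ref{constant}(A) applied
to one indeterminate at a time. Hence $a(\alpha)=0$. \qed

\section{Applications}

We keep the hypotheses of Theorem \ref{main} on $W$ and $k_0$.

\subsection{Invariants with values in other functors}

The functor $H^*(\,\cdot\,,C)$ entered the proof only through Proposition
\ref{constant}; even its group law was not used elsewhere. The same argument
thus gives the following statement.

\begin{thm}\label{general}
Let $M$ be a functor from field extensions of $k_0$ to pointed sets which has
properties (A) and (B) of Proposition \ref{constant} for every $k/k_0$. A
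morphism of functors $H^1(\,\cdot\,,W)\to M$ which is trivial on every cube is
trivial.
\end{thm}

Milnor $K$-theory and the Witt group are such functors. For both, the
specialization map is a left inverse to $M(k)\to M(k((u)))$, the (second)
residue kills the image of $M(k)$, and the analogue of (\ref{faddeev}) is exact
\cite[\S2, \S5]{Mi}. So the proof of Proposition \ref{constant} applies to
them. This recovers, in our setting, the splitting principles obtained for
these two functors in \cite{GH}.

\subsection{Normalized invariants have order at most $2$}

We end with a consequence due to Serre; see \cite[24.12]{GMS} and
\cite[\S3.1]{Duc}.

\begin{cor}
If $a\in\Inv_{k_0}(W,C)$ is zero on the trivial class, then $2a=0$.
\end{cor}

\begin{proof}
A cube is isomorphic to $(\mathbb Z/2\mathbb Z)^s$, so a class of it over $k$
is a sequence of $s$ square classes. Replace them by $1$, one after another.
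Each replacement changes the value of $a$ by a class which dies in an extension
of degree at most $2$. By corestriction, such a class is killed by $2$. Thus
$2a$ vanishes on the cubes, and Theorem \ref{main} applies.
\end{proof}

\end{document}
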